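\documentclass[a4paper,10pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist{noitemsep,topsep=4pt}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{assumption}[lemma]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bG}{\boldsymbol{\Gamma}}

\title{A short proof of non-explosion for RDEs\\ with unbounded coefficients and derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Li and Ying on global well-posedness of rough
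differential equations (RDEs) whose drift, noise coefficient and derivatives may all be
unbounded. Non-explosion follows from one linear inequality for the remainder of the
solution and one differentiation of a squared norm. The argument includes the endpoint
growth exponents and gives an explicit bound on the solution.
\end{abstract}

\tableofcontents

\section{Introduction}

An RDE with sufficiently smooth coefficients can always be solved for a short time.
Whether the solution survives for all time depends on the behaviour of the coefficients
at infinity. This article concerns the equation
\begin{equation}\label{eq:rde}
  \dd x_t=b(x_t)\dd t+\sigma(x_t)\dd\bG_t
\end{equation}
in a Hilbert space $H$. The driver $\bG$ is an $\alpha$-H\"older rough path over a Banach
space $V$, with $\alpha\in(\frac13,\frac12]$, and it need not be geometric.

Li and Ying \cite{LY25} proved that \eqref{eq:rde} is globally well posed under growth
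conditions which allow a super-linear rotation in $b$ and unbounded derivatives of
$\sigma$. They regard the rough integral $\eta=\int\sigma(x)\dd\bG$ as a forcing term in an
ODE, and bound from below the time that $x$ needs to cross successive spheres. This
leaves two tasks:
\begin{enumerate}
  \item to bound $\eta$ during a crossing, uniformly in the radius of the sphere;
  \item to turn that bound into a lower bound on the crossing time.
\end{enumerate}

We keep this plan and simplify both steps. In \cite{LY25} the first step leads to a
quadratic inequality for a remainder. A uniform bound is extracted from it with the Flying
Fish Lemma and a result on the continuity of H\"older norms in the interval. We write
Taylor's formula in a form that makes the inequality \emph{linear}, so that it is solved
by a subtraction. For the second step, \cite{LY25} develops a theory of ODEs whose forcing
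satisfies an interactive H\"older condition. We need only the bound
$\|\eta_{s,t}\|\le\frac12$, because the spheres on which this is not enough can be left out
of the count.

\subsection{Main Results}

By a \emph{control} we mean a non-decreasing function $f:\R_+\to[1,\infty)$ with
$\int_0^\infty \mathrm{d}r/f(r)=\infty$.

\begin{assumption}\label{as:growth}
The map $b:H\to H$ is continuous and $\sigma\in C^2(H;\CL(V;H))$. There are a control $f$
and a number $\kappa\in[0,\frac12]$ such that, for every $x\in H$,
\begin{itemize}[leftmargin=3.5em]
  \item[\textup{(R.0)}] $\langle x,b(x)\rangle\le\|x\|\,f(\|x\|)$,
  \item[\textup{(R.1)}] $\|b(x)\|\le f(\|x\|)^{1+\kappa\alpha}$,
  \item[\textup{(R.2)}] $\|D^n\sigma(x)\|\le f(\|x\|)^{(1-n\kappa)\alpha}$ for $n=0,1,2$.
\end{itemize}
\end{assumption}

\begin{maintheorem}[Theorem~\ref{thm:global}]\label{thm:A}
Let $\bG$ be an $\alpha$-H\"older rough path with $\alpha\in(\frac13,\frac12]$, and let
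Assumption~\ref{as:growth} hold. Suppose that $b$ is locally Lipschitz, and that
$D^2\sigma$ is locally $\nu$-H\"older for some $\nu\in(0,1]$ with $(2+\nu)\alpha>1$, as is
the case when $\sigma\in C^3$. Then \eqref{eq:rde} has a unique global solution from every
$x_0\in H$.
\end{maintheorem}

This contains the main theorem of \cite{LY25} in both of its forms. There one has
$\kappa<\frac12$, and the exponents in (R.2) are $(\theta-n\kappa)\alpha$ with
$2\kappa<\theta<1$. Replacing $f$ by $f\vee1$ gives Assumption~\ref{as:growth}, so
\cite[Theorem~A]{LY25} is the case $\sigma\in C^3$. In \cite[Theorem~4.12]{LY25},
$\sigma\in C^{1/\alpha}$ and $\bG$ is $\alpha'$-H\"older for some
$\alpha'\in(\alpha,\frac12]$. Since (R.1) and (R.2) become weaker as $\alpha$ increases,
Theorem~\ref{thm:A} applies with $\alpha'$ and $\nu=\frac1\alpha-2$. (The solutions for
$\alpha$ and for $\alpha'$ are the same, because $3\alpha>1\ge2\alpha'$.)

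The additional regularity in Theorem~\ref{thm:A} is used only for local existence and
uniqueness. Non-explosion comes from the following bound.

\begin{maintheorem}[Theorem~\ref{thm:bound}]\label{thm:B}
Let Assumption~\ref{as:growth} hold, and let $G\ge1$ bound the homogeneous norm of $\bG$ on
$[0,T]$, as in \eqref{eq:G} below. Every solution of \eqref{eq:rde} on $[0,T]$ satisfies
\[
  \int_{\|x_0\|+2}^{\sup_{t\le T}\|x_t\|}\frac{\mathrm{d}r}{f(r)}
  \le 2+C_\alpha\,T\,G^{1/\alpha},
\]
where $C_\alpha$ depends only on $\alpha$.
\end{maintheorem}

For $f(r)=1+r$ this reads
$1+\sup_{t\le T}\|x_t\|\le(3+\|x_0\|)\exp(2+C_\alpha TG^{1/\alpha})$.

\subsection{Organization}

\begin{itemize}
  \item Section~\ref{sec:background} reviews earlier work and the origin of each ingredient.
  \item Section~\ref{sec:ode} bounds the crossing time for an ODE with bounded forcing.
  \item Section~\ref{sec:rde} proves the linear estimate and deduces the two theorems.
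  \item Appendix~\ref{sec:local} recalls the standard proof of local well-posedness. This
  result is quoted as known in \cite{LY25}, and Theorem~\ref{thm:B} does not depend on it.
\end{itemize}

\subsection{Notations}

For a path $x$ we write $x_{s,t}=x_t-x_s$. For a two-parameter map $A$ on an interval $I$
we set $\|A\|_{\rho;I}=\sup_{s<t\in I}\|A_{s,t}\|/|t-s|^\rho$, and we apply this to paths
through their increments. When $I$ has length $h$, we use the normalised semi-norm
\[
  [A]_\rho=h^\rho\|A\|_{\rho;I}.
\]
It satisfies
\begin{equation}\label{eq:mono}
  \sup_{s<t\in I}\|A_{s,t}\|\le[A]_\rho\le[A]_{\rho'},\qquad 0<\rho\le\rho'.
\end{equation}
The space of bounded linear maps from $V$ to $H$ is $\CL(V;H)$. As usual, $V\otimes V$ is
normed so that an element $L$ of $\CL(V;\CL(V;H))$ acts on it by
$L(v\otimes w)=(Lv)w$, with operator norm at most $\|L\|$.

\section{Background}\label{sec:background}

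\subsection{Non-explosion for rough differential equations}

Global existence is classical when the coefficients and their derivatives are bounded; see
Friz and Hairer \cite{FH20}. For equations without drift, Davie \cite[Section~6]{Dav08}
gave an integral test for non-explosion. Lejay \cite{Lej09,Lej12} and Bailleul and
Catellier \cite{BC20} obtained further criteria for unbounded coefficients. Riedel and
Scheutzow \cite{RS17} added a drift, with separate conditions on its radial and tangential
parts, for bounded $\sigma$ and weakly geometric drivers. Strongly damping drifts are
treated by Bonnefoi, Chandra, Moinat and Weber \cite{BCMW22}, and through a scaling argument
by Chevyrev and Gubinelli \cite{CG25}.

The closest works are \cite{LY25} and its extension to branched rough paths by Ying
\cite{Yin26}. The latter follows the strategy of \cite{LY25}, and refers for the drift to
the forced ODE argument given there. Its outline of the driftless case
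\cite[Section~1.1]{Yin26} already reaches the endpoint growth
$\|\sigma(x)\|\lesssim\|x\|^\alpha$ by putting a small constant in the time step, as we
do below.

\subsection{Origin of the ingredients}

Counting level crossings goes back at least to \cite{Dav08}. The idea of differentiating
$\|x-\eta\|^2$ during a crossing is taken from \cite[Lemmas~3.3 and~3.5]{LY25}.

The Taylor identity \eqref{eq:taylor} is also known. Identities of this kind underlie the
a priori estimates in the lecture notes of Caravenna, Gubinelli and Zambotti \cite{CGZ25}.
They were extended to all orders by Agabiti, Bonicelli and Zambotti \cite{ABZ26}, for
equations whose elementary differentials are globally Lipschitz. The bisection in
\eqref{eq:bisect} is the usual proof of the sewing bound \cite{FdLP06,Dav08}.

Our contribution is to apply the linear identity on a ball, in the presence of a drift.
The resulting estimate puts no smallness condition on the drift, and the growth conditions
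then match through a single identity between exponents. The other new point is the removal
of the levels $k$ with $f(k)>k^2$.

\section{ODEs with bounded forcing}\label{sec:ode}

A forcing of size $\frac12$ can carry a path only half of the way between two consecutive
spheres. The drift has to do the rest.

\begin{lemma}\label{lem:cross}
Let $k\ge1$ and $F>0$. Let $b$ be continuous, with
\[
  \langle x,b(x)\rangle\le kF\quad\text{and}\quad\|b(x)\|\le kF
  \qquad\text{whenever }\|x\|\le k.
\]
Let $x$ be a continuous path on $[s,s+h]$ with $\|x_s\|=k-1$, $\|x_{s+h}\|=k$ and
$\|x_t\|\le k$ throughout. If
\[
  x_t=x_s+\int_s^tb(x_r)\dd r+\eta_{s,t}\qquad\text{with}\qquad\|\eta_{s,t}\|\le\tfrac12
\]
for all $t\in[s,s+h]$, then $Fh\ge\frac1{12}$.
\end{lemma}

\begin{proof}
The path $y_t=x_t-\eta_{s,t}$ is continuously differentiable, and
\[
  \frac{\mathrm{d}}{\mathrm{d}t}\|y_t\|^2
  =2\langle x_t,b(x_t)\rangle-2\langle\eta_{s,t},b(x_t)\rangle\le3kF.
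\]
Since $\|y_s\|=k-1$ and $\|y_{s+h}\|\ge k-\frac12$, integration gives
$3kFh\ge k-\frac34\ge\frac k4$.
\end{proof}

\section{Non-explosion of RDEs}\label{sec:rde}

\subsection{Preliminaries on rough paths}

An $\alpha$-H\"older rough path $\bG=(\gamma,\Gamma)$ consists of a path $\gamma$ in $V$
and a two-parameter map $\Gamma$ with values in $V\otimes V$. They obey Chen's relation
$\Gamma_{s,t}=\Gamma_{s,u}+\Gamma_{u,t}+\gamma_{s,u}\otimes\gamma_{u,t}$, and for each $T$
there is a constant $G\ge1$ such that
\begin{equation}\label{eq:G}
  \|\gamma_{s,t}\|\le G|t-s|^\alpha,\qquad
  \|\Gamma_{s,t}\|\le G^2|t-s|^{2\alpha},\qquad 0\le s\le t\le T.
\end{equation}
Given a path $x$ in $H$, we write
\[
  Y_t=\sigma(x_t),\qquad Y'_t=D\sigma(x_t)\sigma(x_t),\qquad
  R_{s,t}=x_{s,t}-Y_s\gamma_{s,t}.
\]

\begin{definition}\label{def:sol}
A continuous path $x$ \emph{solves} \eqref{eq:rde} on an interval if
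$R_{s,t}=O(|t-s|^{2\alpha})$ on compact subintervals and
\[
  x_{s,t}=\int_s^tb(x_r)\dd r+\eta_{s,t},
\]
where $\eta_{s,t}=\int_s^tY_r\dd\bG_r$ is the rough integral of the controlled path
$(Y,Y')$.
\end{definition}

The rough integral is characterised by two properties \cite[Theorem~4.10]{FH20}: it is
additive, and on compact subintervals
\begin{equation}\label{eq:Z}
  Z_{s,t}:=\eta_{s,t}-Y_s\gamma_{s,t}-Y'_s\Gamma_{s,t}=O(|t-s|^{3\alpha}).
\end{equation}
We use no information about the constant in \eqref{eq:Z}.

For Theorem~\ref{thm:A} we also need the standard local theory; see
\cite{Gub04,Dav08,Lej09}, \cite[Chapter~8]{FH20} and, for a Lipschitz drift in a Banach
space, \cite[Section~7]{Tap26}. The hypotheses vary between these references, so a proof of
the exact statement is included in Appendix~\ref{sec:local}.

\begin{proposition}\label{prop:local}
Let $b$ be locally Lipschitz and $\sigma\in C^2$. Suppose that $D^2\sigma$ is locally
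$\nu$-H\"older, where $\nu\in(0,1]$ and $(2+\nu)\alpha>1$. From any initial time and point,
\eqref{eq:rde} has a solution on an interval of positive length. Two solutions with the
same initial data agree wherever both are defined.
\end{proposition}

\subsection{A linear estimate for solutions}

Throughout the rest of this section we set
\[
  K=1+\frac{4}{2^{3\alpha}-2}.
\]
In the next lemma the displacement $Bh$ due to the drift may be arbitrarily large. It enters
the bound on $\eta$ only through its product with the small quantity $mg$.

\begin{lemma}\label{lem:linear}
Let $x$ solve \eqref{eq:rde} on a compact interval $I\subseteq[0,T]$ of length $h>0$.
Suppose that $x$ stays in a convex set on which
\[
  \|b\|\le B,\qquad\|\sigma\|\le a,\qquad\|D\sigma\|\le m,\qquad a\|D^2\sigma\|\le m^2.
\]
Put $g=Gh^\alpha$. If $Kmg\le\frac12$, then
\[
  \max\{[x]_\alpha,[R]_{2\alpha}\}\le2(ag+Bh),\qquad
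  [\eta]_\alpha\le2ag+2K\,mg\,Bh.
\]
\end{lemma}

\begin{proof}
We have $[\gamma]_\alpha\le g$, $[\Gamma]_{2\alpha}\le g^2$ and $mg\le1$. The number
\[
  N=ag+[R]_{2\alpha}
\]
is finite, and $[x]_\alpha\le N$ by \eqref{eq:mono}.

Let $S_{s,t}=\int_0^1D\sigma(x_s+\lambda x_{s,t})\dd\lambda$, so that
$Y_{s,t}=S_{s,t}x_{s,t}$. Substituting $x_{s,t}=R_{s,t}+\sigma(x_s)\gamma_{s,t}$ gives
\begin{equation}\label{eq:taylor}
  R^Y_{s,t}:=Y_{s,t}-Y'_s\gamma_{s,t}
  =S_{s,t}R_{s,t}+\bigl(S_{s,t}-D\sigma(x_s)\bigr)\sigma(x_s)\gamma_{s,t}.
\end{equation}
Hence $\|R^Y_{s,t}\|\le m\|R_{s,t}\|+m^2\|x_{s,t}\|\,\|\gamma_{s,t}\|$. Moreover,
$D\sigma\,\sigma$ is $2m^2$-Lipschitz on the convex set. Therefore
\[
  [R^Y]_{2\alpha}\le mN+m^2gN\le2mN,\qquad[Y']_\alpha\le2m^2N.
\]

By Chen's relation and the additivity of $\eta$,
\begin{equation}\label{eq:bisect}
  Z_{s,t}=Z_{s,u}+Z_{u,t}+R^Y_{s,u}\gamma_{u,t}+Y'_{s,u}\Gamma_{u,t}.
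\end{equation}
Taking for $u$ the midpoint of $[s,t]$, we find
\[
  2^{3\alpha}[Z]_{3\alpha}
  \le2[Z]_{3\alpha}+g[R^Y]_{2\alpha}+g^2[Y']_\alpha
  \le2[Z]_{3\alpha}+4mgN.
\]
Since $[Z]_{3\alpha}$ is finite by \eqref{eq:Z}, it is at most $(K-1)mgN$. So
$R^\eta_{s,t}:=\eta_{s,t}-Y_s\gamma_{s,t}=Y'_s\Gamma_{s,t}+Z_{s,t}$ satisfies
\[
  [R^\eta]_{2\alpha}\le amg^2+(K-1)mgN\le KmgN.
\]

Finally, $R_{s,t}=\int_s^tb(x_r)\dd r+R^\eta_{s,t}$ and $2\alpha\le1$. This gives the linear
inequality
\[
  N\le ag+Bh+KmgN.
\]
Thus $N\le2(ag+Bh)$, and $[\eta]_\alpha\le ag+KmgN\le2ag+2K\,mg\,Bh$.
\end{proof}

\subsection{Global solutions}

\begin{theorem}\label{thm:bound}
Let Assumption~\ref{as:growth} hold, let $x$ solve \eqref{eq:rde} on $[0,T]$, and put
$M=\sup_{t\le T}\|x_t\|$. Then
\begin{equation}\label{eq:bound}
  \int_{\|x_0\|+2}^{M}\frac{\mathrm{d}r}{f(r)}\le2+T\,(8KG)^{1/\alpha}.
\end{equation}
\end{theorem}

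\begin{proof}
We may assume that $M>\|x_0\|+2$. Set $\varepsilon=(8KG)^{-1/\alpha}$, and note that
$\varepsilon\le\frac1{64}$. Let $\tau_r$ be the first time at which $\|x_t\|=r$. We claim
that, for every integer $k$ with $\|x_0\|+1\le k\le M$,
\begin{equation}\label{eq:level}
  \tau_k-\tau_{k-1}\ge\varepsilon\Bigl(\frac1{f(k)}-\frac1{k^2}\Bigr).
\end{equation}

Write $F=f(k)$ and $h=\tau_k-\tau_{k-1}$. If \eqref{eq:level} fails, then $F\le k^2$ and
$Fh<\varepsilon$. On $I=[\tau_{k-1},\tau_k]$ the solution stays in the closed ball of radius
$k$. By (R.1) and (R.2), the bounds required in Lemma~\ref{lem:linear} hold on this ball
with
\[
  a=F^\alpha,\qquad m=F^{(1-\kappa)\alpha},\qquad B=F^{1+\kappa\alpha}.
\]
These constants satisfy $m\le a$ and $mB=aF$. Consequently
\[
  mg\le ag=G(Fh)^\alpha\le\frac1{8K},\qquad mg\,Bh=ag\,Fh\le\frac1{8K}.
\]
Lemma~\ref{lem:linear} and \eqref{eq:mono} give
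$\|\eta_{s,t}\|\le\frac1{4K}+\frac14\le\frac12$ on $I$. Also $B\le F^{3/2}\le kF$, and
$\langle x,b(x)\rangle\le kF$ on the ball by (R.0). Lemma~\ref{lem:cross} now gives
$Fh\ge\frac1{12}>\varepsilon$. This contradiction proves \eqref{eq:level}.

Sum \eqref{eq:level} over $k$. Since $f$ is non-decreasing and $\sum_{k\ge1}k^{-2}<2$,
\[
  \int_{\|x_0\|+2}^{M}\frac{\mathrm{d}r}{f(r)}
  \le\sum_{\|x_0\|+1\le k\le M}\frac1{f(k)}\le2+\frac T\varepsilon.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:global}
Under Assumption~\ref{as:growth} and the hypotheses of Proposition~\ref{prop:local}, the
RDE \eqref{eq:rde} has a unique global solution from every $x_0\in H$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:local} provides a unique solution on a maximal interval $[0,\xi)$.
Suppose that $\xi<\infty$, and take $G$ as in \eqref{eq:G} for $[0,\xi]$. Apply
\eqref{eq:bound} on $[0,T]$ for each $T<\xi$. Since $\int^\infty\mathrm{d}r/f(r)=\infty$,
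the solution stays in a fixed ball.

On that ball $b$, $\sigma$, $D\sigma$ and $D^2\sigma$ are bounded. So, for a small $h>0$,
Lemma~\ref{lem:linear} bounds $\|x\|_{\alpha;[\xi-h,t]}$ and $\|R\|_{2\alpha;[\xi-h,t]}$
uniformly as $t\uparrow\xi$. Hence $x$ extends to a solution on $[0,\xi]$.
Proposition~\ref{prop:local} continues it from $x_\xi$, and the joined path is a solution
because $R_{s,t}=R_{s,\xi}+R_{\xi,t}+Y_{s,\xi}\gamma_{\xi,t}$ for $s\le\xi\le t$. This
contradicts maximality.
\end{proof}

\begin{remark}
Levels with $f(k)>k^2$ do occur. Let $r_0=0$ and $r_{j+1}=r_j+e^{r_j}$, and put
$f=e^{r_j}$ on $[r_j,r_{j+1})$. This is a control, and it outgrows every polynomial along
$(r_j)$. For such an $f$ and $\kappa>0$, condition (R.1) does not imply the tangential bound
$(1+\|x\|)f(\|x\|)^\beta$ for $\beta$ close to $1$, which is invoked in the proof of
\cite[Theorem~4.12]{LY25}. The term $k^{-2}$ in \eqref{eq:level} takes care of this case as
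well.
\end{remark}

\appendix
\section{Proof of Proposition~\ref{prop:local}}\label{sec:local}

This is the fixed point argument of Gubinelli \cite{Gub04}, as presented in
\cite[Chapter~8]{FH20}, with a drift added. We take the initial time to be $0$. Choose
$\beta<\alpha$ with $(2+\nu)\beta>1$, and a ball $U$ centred at $x_0$ on which $b$ is
Lipschitz and $D^2\sigma$ is $\nu$-H\"older. All norms below are taken on $[0,h]$ with
$h\le1$. For a pair $(y,y')$ put $R^y_{s,t}=y_{s,t}-y'_s\gamma_{s,t}$ and
\[
  |y|=\|y'\|_\infty+\|y'\|_{\nu\beta}+\|R^y\|_{(1+\nu)\beta}.
\]
Let $\mathcal X$ be the set of pairs that start from $(x_0,\sigma(x_0))$ and satisfy
$\|y'\|_\beta+\|R^y\|_{2\beta}\le1$. It is non-empty, and complete for the distance
$d(y,\tilde y)=\|y'-\tilde y'\|_\beta+\|R^y-R^{\tilde y}\|_{2\beta}$. Implicit constants
are uniform in $h$ and over $\mathcal X$, and $o(1)$ refers to $h\to0$. Since
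$\|\gamma\|_\beta+\|\Gamma\|_{2\beta}=o(1)$, we have $\|y\|_\beta=o(1)$ on $\mathcal X$. In
particular, these paths stay in $U$ when $h$ is small.

\medskip\noindent\emph{Integration.}
The sewing lemma \cite[Lemma~4.2]{FH20} states the following. If $\Xi$ is H\"older and
$\|\Xi_{s,t}-\Xi_{s,u}-\Xi_{u,t}\|\le C|t-s|^\rho$ with $\rho>1$, then its Riemann sums over
$[s,t]$ converge to a limit within $c_\rho C|t-s|^\rho$ of $\Xi_{s,t}$. Apply this to
$\Xi_{s,t}=Y_s\gamma_{s,t}+Y'_s\Gamma_{s,t}$, for any pair with $|Y|<\infty$. The defect is
$-R^Y_{s,u}\gamma_{u,t}-Y'_{s,u}\Gamma_{u,t}$, so we may take $\rho=(2+\nu)\beta$ and
$C=o(1)|Y|$. Together with $\|Y\|_\beta\le(\|\gamma\|_\beta+h^{\nu\beta})|Y|$, this gives
\begin{equation}\label{eq:app-int}
  \|Y\|_\beta+\sup_{s<t}\frac{\|\int_s^tY\dd\bG-Y_s\gamma_{s,t}\|}{|t-s|^{2\beta}}
  \le o(1)\,|Y|.
\end{equation}

\noindent\emph{Composition.}
Let $\phi$ have a bounded $\nu$-H\"older derivative on a convex set containing the path $z$,
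and give $\phi(z)$ the derivative $D\phi(z)z'$. Then
$R^{\phi(z)}_{s,t}=D\phi(z_s)R^z_{s,t}+O(\|z_{s,t}\|^{1+\nu})$, so $|z|\lesssim1$ implies
$|\phi(z)|\lesssim1$. For $y,\tilde y\in\mathcal X$, this applies to $\sigma(y)$ and to
$A=\int_0^1D\sigma(\lambda y+(1-\lambda)\tilde y)\dd\lambda$.

Put $w=y-\tilde y$, so that $\|w\|_\infty+\|w\|_\beta+|w|\lesssim d(y,\tilde y)$. We have
$\sigma(y)-\sigma(\tilde y)=Aw$, and by the chain rule its derivative is $A'w+Aw'$. Its
remainder is $R^A_{s,t}w_s+A_sR^w_{s,t}+A_{s,t}w_{s,t}$. Hence
\begin{equation}\label{eq:app-comp}
  |\sigma(y)|\lesssim1,\qquad|\sigma(y)-\sigma(\tilde y)|\lesssim d(y,\tilde y).
\end{equation}

\noindent\emph{Contraction.}
Consider the map
\[
  (y,y')\longmapsto\Bigl(x_0+\int_0^\cdot b(y)\dd r+\int_0^\cdot\sigma(y)\dd\bG,\ \sigma(y)\Bigr).
\]
The drift contributes $O(h^{1-2\beta})$ to the $2\beta$-norm of the remainder, and
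$O(h^{1-2\beta})\,d(y,\tilde y)$ to that of a difference. By \eqref{eq:app-int} and
\eqref{eq:app-comp}, the map is a contraction of $\mathcal X$ into itself for all small $h$.
Its fixed point has $R_{s,t}=O(|t-s|^{2\alpha})$, because $(2+\nu)\beta>1\ge2\alpha$, and is
therefore a solution.

Conversely, since $\beta<\alpha$, any solution starting from $x_0$ belongs to $\mathcal X$
for small $h$, and is then the fixed point. So two solutions that agree at some time agree
for a short time afterwards. By continuity, they agree on their common interval. \qed

\end{document}
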